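\documentclass[12pt]{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\hH}{\hat{\mathcal H}}
\newcommand{\hO}{\hat\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\stmt}[1]{\medskip\noindent\underline{\bf #1}: }
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Quantization of Generally Covariant Systems\\[2mm]
with Any Number of Super-Hamiltonians}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We study the factor ordering of finite dimensional generally covariant systems
with any number of super-Hamiltonians and supermomenta. In a suitable grading
of the ghosts, the BRST generator is a quadratic function plus a term of
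degree zero. This term contains the potentials and the structure functions
that they produce. The square of any Hermitian ordering is computed exactly,
and it does not depend on that term. A nilpotent Hermitian ordering exists if
and only if a linear first order system, with one unknown function for each
super-Hamiltonian, has a solution.

Next, this system is solved for ultralocal supermetrics and a constraint
algebra of the form found in general relativity, with arbitrary structure
functions in the bracket of two super-Hamiltonians. The constraint operators
are explicit, and they close with the classical structure functions standing
on the left. A physical inner product is given whose gauge independence holds
to all orders in $\hbar$.

Finally, we show that the obstruction can occur. We exhibit two first class
Lorentzian mass shell constraints that admit no nilpotent Hermitian ordering,
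even locally.

\medskip
\noindent{\bf Keywords:} {\it Constrained systems - General covariance -
Factor ordering - Open algebras - BRST formalism.}

\chapter*{Introduction}

\section*{Earlier work on the subject}

Dirac quantization is consistent when the commutator of two constraints is a
combination of constraints with all the coefficients on the left. In general
relativity the bracket of two super-Hamiltonians contains the metric, and this
structure function is usually regarded as the main obstacle. In the field
theory the question has no meaning until the operators are regularized
\cite{tw}, so it is studied in finite dimensional models.

With one super-Hamiltonian, exact orderings were found by H\'aj\'{\i}\v{c}ek
and Kucha\v{r} \cite{hk}, who used a curvature coupling, and by Ferraro and
Sforza \cite{fs97,fs99}, who used the BRST formalism. A flat model with two
super-Hamiltonians was solved in \cite{mrt}.

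The closest work to ours is Chapter 6 of Sforza's thesis \cite{sf}, also
presented in \cite{fs01}. It treats two super-Hamiltonians with curved
ultralocal supermetrics. The structure coefficients are constant, apart from
those generated by rescaling the constraints. Each potential depends only on
the coordinates of the other block, and one needs a factorized volume with
prescribed divergences. For general open algebras, Barvinsky and Krykhtin
\cite{bk,b96} obtained the operators and the inner product to first order in
$\hbar$.

Two mathematical developments are also relevant. Quadratic first integrals can
fail to commute after quantization \cite{car,dv,mrs}, although this can be
avoided for St\"ackel systems \cite{km}. Also, let an odd self-adjoint second
order operator on half-densities have an odd Poisson structure as its symbol.
Its square is then the Lie derivative along a ``modular'' vector field, which
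changes by a Hamiltonian field when a function is added to the operator
\cite{kv,kp}.

\section*{Nature of the original contribution}

Our starting point is to count as momenta the ghosts of the supermomenta and
the ghost momenta of the super-Hamiltonians. The BRST operator then becomes an
odd second order operator of the kind just mentioned, whatever the rank of the
theory. The potentials and their structure functions combine into a
multiplication operator that anticommutes with the rest.

In Chapter 1 this gives the exact anomaly (Theorem 1.3) and a necessary and
sufficient condition for its removal (Theorem 1.4). Neither involves the
potentials. In Chapter 2 we obtain the anomaly free ordering for ultralocal
models (Theorem 2.3). Compared with \cite{sf,fs01}, the number of
super-Hamiltonians is arbitrary, the algebra is open, the potentials may
depend on all the coordinates, and no auxiliary volume has to be found.
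Compared with \cite{bk,b96}, the result is exact in $\hbar$. Chapter 3 shows
that the first class property alone does not suffice (Theorem 3.1).

\chapter{Systems with $N$ super-Hamiltonians}

{\it In this chapter the supermetrics are not assumed to be ultralocal, and
the structure functions may depend on the momenta. We split the BRST generator
into a kinetic part and a potential part, and show that only the first can be
anomalous.}

\section{The model: classical analysis}

Let $q$ range over a connected open set $M\subset\mathbb R^n$. The constraints
are
\begin{equation}
\cH_A=T_A+V_A(q),\quad T_A=\tfrac12g_A^{ij}(q)p_ip_j,\qquad
\cH_a=T_a=\xi_a^i(q)p_i ,
\end{equation}
with smooth real coefficients. There are $N$ super-Hamiltonians, labelled
$A,B,E$, and $m$ supermomenta, labelled $a,b,c$. Greek indices run over all
$r=N+m$ constraints. The first class relations
$\{\cH_\alpha,\cH_\beta\}=C_{\alpha\beta}^\gamma\cH_\gamma$ are taken in the
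general form allowed by degree and parity in the momenta:
\begin{align}
\{\cH_A,\cH_B\}&=C_{AB}^{Ei}p_i\,\cH_E+
  \big(C_{AB}^{aij}p_ip_j+c_{AB}^a\big)\cH_a,\label{a1}\\
\{\cH_A,\cH_a\}&=C_{Aa}^B\,\cH_B+C_{Aa}^{bi}p_i\,\cH_b,\label{a2}\\
\{\cH_a,\cH_b\}&=C_{ab}^c\,\cH_c.\label{a3}
\end{align}
All coefficients are smooth real functions of $q$. The terms of highest degree
in $p$ show that the $T_\alpha$ obey the same relations with $c^a_{AB}=0$. We
call them the {\it kinetic system}.

We assume that the constraints are irreducible in the following sense.

\medskip
\noindent{\bf (R)} At each $q$, the polynomials $T_\alpha$ form a regular
sequence in $\mathbb R[p]$. Equivalently, their common complex zeros have
codimension $r$.

\medskip
\noindent For $N=1$ this says that the $\vec\xi_a$ are linearly independent
and that $T_1$ does not vanish identically on $\cH_a=0$.

\subsection{The classical BRST generator}

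We add fermionic pairs with $\{\cP_\alpha,\eta^\beta\}=-\delta_\alpha^\beta$.
Functions on the extended phase space will be smooth in $q$ and polynomial in
the other variables. The {\it antighost number} of a monomial is its number of
factors $\cP$. We define its {\it degree} by
\begin{equation}\label{deg}
\deg p_i=\deg\eta^a=\deg\cP_A=1,\qquad
\deg q^i=\deg\cP_a=\deg\eta^A=0 .
\end{equation}
Every canonical pair has total degree one, so the bracket lowers the degree by
one. There are no functions of negative degree.

Inspection of (\ref{a1})--(\ref{a3}) gives
\begin{equation}\label{low}
\eta^\alpha\cH_\alpha+\tfrac12\eta^\alpha\eta^\beta
C_{\alpha\beta}^\gamma\cP_\gamma=K_0+K_1+\cV_0+\cV_1,
\end{equation}
where the subscript is the antighost number. The terms $\cV_0=\eta^AV_A$ and
$\cV_1=\frac12\eta^A\eta^Bc_{AB}^a\cP_a$ have degree zero. The remaining terms
$K_0=\eta^\alpha T_\alpha$ and $K_1$ belong to the kinetic system, and they
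all have degree two.

To extend this splitting to the full generator we use the Koszul differential
of the kinetic system, $\delta=-T_\alpha\,\partial/\partial\cP_\alpha$. It
raises the degree and the ghost number by one.

\stmt{Lemma 1.1} If $X$ has antighost number $k\ge1$ and $\delta X=0$, then
$X=\delta Y$. If $X$ has definite degree and ghost number, $Y$ can be chosen
with both lower by one.

\pf The $\eta$ are spectators. Give $p_i$ and $\cP_a$ weight one, and $\cP_A$
weight two. At fixed weight, $\delta$ defines a finite complex of vector
bundles of finite rank over $M$. The Koszul complex of a regular sequence is
exact in positive antighost number \cite[Cor.~17.5]{eis}, so this complex is
exact there at every $q$. Descending from the top antighost number, we see
that each map in it has constant rank. Each therefore has a smooth right
inverse on its image. Finally we keep the appropriate homogeneous component of
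$Y$. \fin

\stmt{Proposition 1.2} There is a BRST generator $\Omega=K+\cV$, of ghost
number one and with real coefficients, that begins with (\ref{low}) and
satisfies
\begin{equation}
\deg K=2,\quad\deg\cV=0,\qquad\{K,K\}=\{K,\cV\}=\{\cV,\cV\}=0 .
\end{equation}
The function $K$ is built from the kinetic system alone. Moreover, the
differential $s=\{K,\cdot\}$ has the following property:

\smallskip
\noindent{\bf (E)} If $sX=0$ and $X|_{\cP=0}=0$, then $X=sY$, where every term
of $Y$ has antighost number at least two. If $X$ has definite degree and ghost
number, those of $Y$ are lower by one.

\pf We follow the usual recursion \cite[Ch.~9]{ht} and keep track of the
degree. For any
$X=\eta^\alpha X_\alpha+\frac12\eta^\alpha\eta^\beta
X_{\alpha\beta}^\gamma\cP_\gamma+\dots$ of ghost number one,
\begin{equation}\label{zero}
\{X,X\}|_{\cP=0}=\eta^\alpha\eta^\beta
\big(\{X_\alpha,X_\beta\}-X_{\alpha\beta}^\gamma X_\gamma\big).
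\end{equation}
Thus the self-bracket of $K_0+K_1$ starts at antighost number one.

Suppose that $K_0+\dots+K_k$ has degree two and that its self-bracket starts
with a term $D_k$ of antighost number $k\ge1$. Then $\deg D_k=3$, and the
Jacobi identity gives $\delta D_k=0$. By Lemma 1.1 we can solve
$2\delta K_{k+1}=-D_k$ with $\deg K_{k+1}=2$, which removes $D_k$. The process
ends because the antighost number is at most $r$. This gives $K$, and $s^2=0$.

The part of $s$ that lowers the antighost number is $\delta$. If $X$ is as in
(E), its lowest term is therefore $\delta$-closed, and equals $\delta Y_{k+1}$
with $k\ge1$. Subtracting $sY_{k+1}$ and repeating proves (E).

Now apply (\ref{zero}) to (\ref{low}). The right side vanishes, and its part
of degree one says that $s(\cV_0+\cV_1)$ vanishes at $\cP=0$. By (E),
$s(\cV_0+\cV_1)=sY$ with $\deg Y=0$. We put $\cV=\cV_0+\cV_1-Y$. The bracket
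$\{\cV,\cV\}$ vanishes because its degree would be $-1$. \fin

\section{Quantization of the system}

\subsection{Hermitian orderings}

The operators $\hat p_i=-i\hbar\,\partial/\partial q^i$ and
$\hat\cP_\alpha=-i\hbar\,\partial/\partial\eta^\alpha$ act on half-densities
$\Psi(q,\eta)$. Hermiticity is meant formally, with respect to
$\langle\Phi,\Psi\rangle=\int dq\,d\eta\,\Phi^*\Psi$. The $\eta^\alpha$ are
Hermitian and the $\hat\cP_\alpha$ are anti-Hermitian.

Let $W$ denote Weyl ordering, which is antisymmetric in the ghosts. We use the
standard product formula \cite{bm},
\begin{equation}\label{moyal}
W(X)W(Y)=\sum_{k\ge0}\frac1{k!}\Big(\frac{i\hbar}2\Big)^k\,W\big(\Pi^k(X,Y)\big).
\end{equation}
Here $\Pi^k(X,Y)$ contracts $k$ derivatives of $X$ with $k$ derivatives of $Y$
through the fundamental brackets, so that $\Pi^1(X,Y)=\{X,Y\}$. It lowers the
degree by $k$, and
$\Pi^k(X,Y)=(-1)^{k+\varepsilon_X\varepsilon_Y}\Pi^k(Y,X)$.

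Suppose that we rearrange the factors of $\Omega$, after splitting its
coefficients into real factors in any way. Each commutator costs one unit of
degree and supplies a factor $\pm i\hbar$. The result is therefore
\begin{equation}\label{ord}
W(\Omega+i\hbar\,\Omega'+\hbar^2\cU),\qquad\deg\Omega'=1,\quad\deg\cU=0,
\end{equation}
where $\Omega'$ and $\cU$ have real coefficients and ghost number one. We call
{\it every} operator of the form (\ref{ord}) an {\it ordering} of $\Omega$.
This includes the orderings of \cite{sf} and all curvature couplings.

A real monomial with $k+1$ factors $\eta$ and $k$ factors $\cP$ has a
Hermitian Weyl ordering. Indeed, reversing the factors gives $(-1)^k$, and so
does conjugating the $\cP$. Hence (\ref{ord}) is Hermitian exactly when
$\Omega'=0$. The Hermitian orderings are
\begin{equation}\label{herm}
\hO=W(K+\cV+\hbar^2\cU),\qquad
\cU=\eta^AU_A(q)+\tfrac12\eta^A\eta^Bw_{AB}^a(q)\cP_a+\dots
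\end{equation}

\subsection{Dirac constraint operators}

Moving the ghost momenta to the right, we write
\begin{equation}\label{normal}
\hO=\eta^\alpha\hH_\alpha+\tfrac12\eta^\alpha\eta^\beta
\hat C_{\alpha\beta}^\gamma\hat\cP_\gamma+\dots
\end{equation}
Each contraction of a ghost pair lowers the degree by one. Therefore $K$
admits at most two contractions, while $\cV$ and $\cU$ admit none. Since
\[
W(\eta^\alpha\eta^\beta\cP_\gamma)=\eta^\alpha\eta^\beta\hat\cP_\gamma
+\tfrac{i\hbar}2\big(\eta^\alpha\delta^\beta_\gamma-\eta^\beta\delta^\alpha_\gamma\big),
\]
the Dirac operators are exactly
\begin{equation}\label{dirac}
\hH_a=W(\cH_a)+\tfrac{i\hbar}2C_{a\beta}^\beta,\qquad
\hH_A=W\big(\cH_A+\tfrac{i\hbar}2C_{A\beta}^\beta\big)+\hbar^2(U^0_A+U_A).
\end{equation}
The fixed real functions $U_A^0(q)$ come from the double contraction of $K_2$.
To first order in $\hbar$ these are the operators of \cite{bk}.

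On a wave function $\psi(q)$ without ghosts, (\ref{normal}) gives
\begin{equation}\label{rem}
\hO^2\psi=\tfrac12\eta^\alpha\eta^\beta\cR_{\alpha\beta}\psi,\qquad
\cR_{\alpha\beta}=[\hH_\alpha,\hH_\beta]
-i\hbar\,\hat C_{\alpha\beta}^\gamma\hH_\gamma .
\end{equation}
Thus nilpotency implies Dirac's consistency condition.

\subsection{Computation of $\hO^2$}

Define
\begin{equation}
Z=-\tfrac1{48}\,\Pi^3(K,K).
\end{equation}
It has degree one and ghost number two, and it depends only on the kinetic
system.

\stmt{Theorem 1.3} Every Hermitian ordering (\ref{herm}) satisfies
\begin{equation}\label{square}
\hO^2=i\hbar^3\,W(Z+s\,\cU),\qquad\text{and}\qquad sZ=0 .
\end{equation}
In particular, $\hO$ is nilpotent if and only if $W(K+\hbar^2\cU)$ is
nilpotent. The potentials $V_A$ and the structure functions $c_{AB}^a$ never
contribute to the anomaly.

\pf Put $X=K+\cV+\hbar^2\cU$ in (\ref{moyal}). Since $X$ is odd, only odd $k$
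contribute to its square. The terms with $k\ge5$ would have negative degree.
For the same reason $\Pi^3(X,X)=\Pi^3(K,K)$. By Proposition 1.2,
$\{X,X\}=2\hbar^2s\,\cU$. This proves the first formula.

The case $\cV=\cU=0$ gives $W(K)^2=i\hbar^3W(Z)$, so $W(K)$ commutes with
$W(Z)$. The part of degree two of the symbol of this commutator is
$i\hbar\,sZ$. \fin

In the language of \cite{kv,kp}, $K$ is an odd Poisson structure on the space
with coordinates $(q^i,\eta^A,\cP_a)$, and $Z$ is proportional to its modular
field. Formula (\ref{square}) is then an instance of their result. The
potentials drop out because $\cV$ is a Casimir function of that structure.

We now reduce the equation $Z+s\,\cU=0$ to its lowest component. By degree,
\[
Z|_{\cP=0}=\eta^A\eta^a\zeta_{Aa}+\tfrac12\eta^A\eta^B\zeta_{AB},
\]
where $\zeta_{Aa}$ is a function of $q$ and $\zeta_{AB}$ is linear in $p$. For
real functions $U_A(q)$, set
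\begin{align}
\zeta_{Aa}[U]&=\zeta_{Aa}+\{U_A,\cH_a\}-C_{Aa}^BU_B,\label{z1}\\
\zeta_{AB}[U]&=\zeta_{AB}+\{U_A,T_B\}+\{T_A,U_B\}-C_{AB}^{Ei}p_i\,U_E.\label{z2}
\end{align}

\stmt{Theorem 1.4} There is a nilpotent Hermitian ordering with given
functions $U_A$ if and only if
\begin{equation}\label{crit}
\zeta_{Aa}[U]=0,\qquad\zeta_{AB}[U]=w_{AB}^a\cH_a
\quad\text{for some functions }w_{AB}^a(q).
\end{equation}

\pf Applying (\ref{zero}) to $K+\cU$, with $\cU$ as in (\ref{herm}), we find
\begin{equation}\label{lowz}
(Z+s\,\cU)|_{\cP=0}=\eta^A\eta^a\zeta_{Aa}[U]
+\tfrac12\eta^A\eta^B\big(\zeta_{AB}[U]-w_{AB}^a\cH_a\big).
\end{equation}
So (\ref{crit}) is necessary. Conversely, assume (\ref{crit}), and let $\cU$
consist of the two terms displayed in (\ref{herm}). Then $Z+s\,\cU$ is
$s$-closed and vanishes at $\cP=0$. By (E) it equals $sY$, with $Y$ of degree
zero and antighost number at least two. Replacing $\cU$ by $\cU-Y$ makes $\hO$
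nilpotent and does not change the $U_A$. \fin

The quantities (\ref{z1})--(\ref{z2}) can be read from commutators. Take
$\cU=\eta^AU_A$. A term of $Z+s\,\cU$ that contains a ghost momentum acts on
$\psi(q)$ only through a contraction. The result has degree zero, so it is
$\eta^A\eta^B$ times a function. Comparing (\ref{rem}), (\ref{square}) and
(\ref{lowz}), we obtain
\begin{equation}\label{read}
\cR_{ab}=0,\quad\cR_{Aa}=i\hbar^3\zeta_{Aa}[U],\quad
\cR_{AB}=i\hbar^3W(\zeta_{AB}[U])+(\text{function of }q).
\end{equation}

\section{Invariances and physical inner product}\label{inv}

\subsubsection{Choice of the generator}

The existence of a nilpotent Hermitian ordering does not depend on the choices
made in constructing $K$. Suppose that two choices first differ at antighost
number $k\ge1$. The difference there is $\delta$-closed, so it equals
$\delta Y$, with $Y$ of degree one, ghost number zero and antighost number
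$k+1$. The map $\exp\{\cdot,Y\}$ removes this difference.

Its quantum version is the exponential of the derivation
$(i\hbar)^{-1}[\,\cdot\,,W(Y)]$. On symbols of degree at most two, this
derivation is $\{\cdot,Y\}-\frac{\hbar^2}{24}\Pi^3(\cdot,Y)$. The first term
raises the antighost number and the second lowers the degree by two, so the
exponential is a finite sum. It preserves both nilpotency and the form
(\ref{herm}). Finitely many such steps connect the two choices.

\subsubsection{Combinations of the constraints}

Let $\cH'_\alpha=\Lambda_\alpha^\beta(q)\cH_\beta$, where $\det\Lambda>0$ and
$\Lambda$ does not mix the two kinds of constraint. The map
\[
(S\Psi)(q,\eta)=(\det\Lambda)^{-1/2}\,\Psi(q,\eta\Lambda)
\]
is unitary. Conjugation by $S$ rotates the ghosts, and adds to $\hat p_i$ real
multiples of $\eta^A\hat\cP_B$, $\eta^a\hat\cP_b$ and $i\hbar$. It therefore
preserves the form (\ref{ord}), and carries nilpotent Hermitian orderings to
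nilpotent Hermitian orderings. Acting on $\psi(q)$, we get
\begin{equation}
\hH'_\alpha=(\det\Lambda)^{-1/2}\Lambda_\alpha^\beta\,\hH_\beta\,(\det\Lambda)^{1/2}.
\end{equation}
This law was found at one loop in \cite{b96}, and for rescalings in \cite{sf}.

\subsubsection{Physical inner product}

Let $\hO$ be Hermitian and nilpotent. Choose smooth real functions
$\theta^1(q),\dots,\theta^r(q)$. One should think of
$\theta^\mu=\theta(\chi^\mu)$, where the $\chi^\mu$ are gauge conditions and
$\theta$ is a smoothed step function. Put
\[
Q^\mu=\tfrac i\hbar[\hO,\theta^\mu]=W(\{\theta^\mu,K\}),
\]
and define an operator $\hat J$ and a product by
\begin{equation}\label{ip}
\tfrac1{r!}\epsilon_{\mu_1\dots\mu_r}Q^{\mu_1}\cdots Q^{\mu_r}\psi
=\eta^1\cdots\eta^r\,\hat J\psi,\qquad
(\varphi,\psi)=\int dq\,\varphi^*\hat J\psi .
\end{equation}
Insertions of BRST commutators are a familiar device \cite{bma,hm}. Here the
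grading makes $\hat J$ a differential operator of order at most $N$. Its part
of order $N$ contains no contractions, and its symbol is
\[
\det\{\theta^\mu,\cH_\alpha\}
=\det\{\chi^\mu,\cH_\alpha\}\prod_\mu\theta'(\chi^\mu).
\]
This is the smeared Faddeev--Popov measure.

\stmt{Proposition 1.5} Let $\varphi,\psi$ be smooth solutions of all the
constraint equations, whose supports meet
$\bigcap_\nu\operatorname{supp}d\theta^\nu$ in compact sets. Then
$(\varphi,\psi)^*=(\psi,\varphi)$, and the product is invariant under $S$. It
is also unchanged by $\theta^\mu\to\theta^\mu+h$, for any one $\mu$, provided
that
$\operatorname{supp}h\cap\operatorname{supp}\psi\cap
\bigcap_{\nu\ne\mu}\operatorname{supp}d\theta^\nu$ is compact.

\pf Each $Q^\nu$ is Hermitian and has coefficients supported in
$\operatorname{supp}d\theta^\nu$. Reversing the $r$ factors in (\ref{ip})
gives the same sign as conjugating $\eta^1\cdots\eta^r$. Hence $\hat J$ is
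formally symmetric. Invariance under $S$ holds because $S$ is unitary and
commutes with the $\theta^\nu$.

By nilpotency, $\hO$ anticommutes with each $Q^\nu$. Since $\hO\psi=0$, the
replacement changes each term $Q\cdots Q\psi$ by $\hO\Phi$, where
$\Phi=\pm\frac i\hbar\,Q\cdots h\cdots Q\psi$ has compact support. Then
$\langle\varphi,\hO\Phi\rangle=\langle\hO\varphi,\Phi\rangle=0$. \fin

For $N=1$ and $m=0$, (\ref{ip}) is the smeared Klein--Gordon product. In
particular, it is not positive in general.

\chapter{Systems with the algebra of general relativity}

{\it Two features of gravity have not been used so far. Its structure
functions do not contain the momenta, and the kinetic term at each point
involves only the variables at that point. We show that these features lead to
an explicit solution of the conditions of Theorem 1.4.}

\section{Definition of the model}

We say that the algebra is of {\it Dirac type} if
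\begin{equation}\label{dt}
\{\cH_A,\cH_B\}=c_{AB}^a(q)\cH_a,\quad
\{\cH_A,\cH_a\}=C_{Aa}^B(q)\cH_B,\quad
\{\cH_a,\cH_b\}=C_{ab}^c(q)\cH_c .
\end{equation}
We say that the system is {\it ultralocal} if the coordinates split into $N$
blocks of sizes $n_A$, the term $T_A$ involves only the coordinates and
momenta of block $A$, and $g_A$ is nondegenerate on that block. The signatures
are arbitrary, and the potentials may depend on all the coordinates.

Let the system have both properties. The second relation in (\ref{dt})
contains the tensor equation $\mathcal L_{\vec\xi_a}g_A=C_{Aa}^Bg_B$, where
\[
(\mathcal L_{\vec\xi}\,g_A)^{ij}
=\xi^k\partial_kg_A^{ij}-g_A^{kj}\partial_k\xi^i-g_A^{ik}\partial_k\xi^j .
\]
Taking $i$ and $j$ in a block $B\neq A$ gives $C_{Aa}^B=0$. Taking $i$ in $A$
and $j$ in $B$ shows that the components of $\vec\xi_a$ in block $B$ have
vanishing derivatives along block $A$. Taking both in $A$ shows that the part
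of $\vec\xi_a$ in block $A$ is a conformal Killing field of $g_A$. Thus
\begin{equation}\label{sigma}
C_{Aa}^B=\sigma_{Aa}\delta_A^B,\qquad
\sigma_{Aa}=-\frac2{n_A}\dv_A\vec\xi_a\qquad(\text{no sum}).
\end{equation}
Here $\dv_A$ is the metric divergence in block $A$. The function $\sigma_{Aa}$
has vanishing derivatives along the other blocks.

\section{Proof of $\hO^2=0$}

The first two statements do not use ultralocality. The operators $\hH_a$ are
always those of (\ref{dirac}). By degree, $\hat C_{ab}^c=C_{ab}^c$ and
$\hat C_{ab}^A=0$. So (\ref{read}) gives
$[\hH_a,\hH_b]=i\hbar C_{ab}^c\hH_c$.

\stmt{Lemma 2.1} Let $\hat G_A$ be second order operators with principal
symbols $T_A$. Let $k^A$ be functions, and let $\hat\ell^a$ be operators of
order at most one. If $k^A\hat G_A+\hat\ell^a\hH_a$ has order at most one,
then it is a combination of the $\hH_a$ with functions as left coefficients.

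\pf The vanishing of the second order symbol says that
$k^A\cP_A+\ell^a\cP_a$ is $\delta$-closed. This function has degree one. By
Lemma 1.1 it is $\delta$ of a function of degree zero, that is, of a
combination of the $\cP_a\cP_b$. Hence $k^A=0$ and
$\ell^a=\omega^{ab}(q)\cH_b$ with $\omega$ antisymmetric. It follows that
$\hat\ell^a-\omega^{ab}\hH_b$ is a function. Finally,
$\omega^{ab}\hH_b\hH_a=\frac{i\hbar}2\omega^{ab}C_{ba}^c\hH_c$. \fin

\stmt{Proposition 2.2} Let the algebra be of Dirac type. Suppose that there
are operators $\hat T_A=W(T_A)+\hbar^2(\text{real function})$ such that
\begin{equation}\label{kin}
[\hat T_A,\hat T_B]=0,\qquad[\hat T_A,\hH_a]=i\hbar\,C_{Aa}^B\hat T_B .
\end{equation}
Then $\hH_A=\hat T_A+V_A$ and $\hH_a$ are the Dirac operators of a nilpotent
Hermitian ordering of $\Omega$, and
\begin{equation}\label{qa}
[\hH_A,\hH_B]=i\hbar\,c_{AB}^a\hH_a,\quad
[\hH_A,\hH_a]=i\hbar\,C_{Aa}^B\hH_B,\quad
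[\hH_a,\hH_b]=i\hbar\,C_{ab}^c\hH_c .
\end{equation}

\pf In (\ref{dt}) we have $C_{A\beta}^\beta=0$. By (\ref{dirac}) we can
therefore choose $U_A$ so that the $\hat T_A$ and $\hH_a$ are the Dirac
operators of the kinetic ordering $W(K+\hbar^2\eta^AU_A)$.

The function $K$ has no terms $\eta^A\eta^B\cP_\gamma$ or $\eta^A\eta^a\cP_b$.
In (\ref{normal}) such terms consequently have degree at most one, for any
Hermitian ordering of $K$ or of $\Omega$. Hence $\hat C_{AB}^E$ and
$\hat C_{Aa}^b$ are functions, and $\hat C_{AB}^a$ has order at most one. Also
$\hat C_{Aa}^B=C_{Aa}^B$, because $\eta^A\eta^a\cP_B$ already has degree two.

For the kinetic ordering, (\ref{kin}) gives
\[
\cR_{Aa}=-i\hbar\,\hat C_{Aa}^b\hH_b,\qquad
\cR_{AB}=-i\hbar\big(\hat C_{AB}^E\hat T_E+\hat C_{AB}^a\hH_a\big).
\]
By (\ref{read}), $\cR_{Aa}$ is a function. Since the $\vec\xi_b$ are
independent, $\hat C_{Aa}^b=0$, and so $\zeta_{Aa}[U]=0$. By (\ref{read})
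again, $\cR_{AB}$ has order at most one. Lemma 2.1 then shows that
$\zeta_{AB}[U]$ is a combination of the $\cH_a$. Thus (\ref{crit}) holds.
These conditions do not involve the potentials, so Theorem 1.4 supplies the
required ordering of $\Omega$.

For this ordering, (\ref{rem}) gives
$[\hH_A,\hH_B]=i\hbar(\hat C_{AB}^E\hH_E+\hat C_{AB}^a\hH_a)$. The left side
equals $[\hat T_A,V_B]+[V_A,\hat T_B]$, which has order at most one and first
order symbol $i\hbar\,c_{AB}^a\cH_a$. By Lemma 2.1 it is a combination of the
$\hH_a$, and the symbol fixes the coefficients. This is the first relation in
(\ref{qa}). The second follows from (\ref{kin}) and
$\{V_A,\cH_a\}=C_{Aa}^BV_B$. The third was noted above. \fin

For an ultralocal system, let $\Delta_A$ and $R_A$ be the Laplacian and the
scalar curvature of block $A$. Let
\[
f=\prod_A|\det g_A^{ij}|^{-1/2},\qquad
Y_A=\Delta_A-\frac{n_A-2}{4(n_A-1)}R_A .
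\]
The conformal Laplacian $Y_A$ is the customary choice for a single
super-Hamiltonian \cite{hal,hk}. We use one for each block, with the dimension
of that block.

\stmt{Theorem 2.3} Consider an ultralocal system of Dirac type that satisfies
(R), with any $N$ and $m$. Assume that all $n_A\ge2$ and that the traces
$C_{ab}^b$ are constant. Then
\begin{align}
\hH_A&=-\frac{\hbar^2}2\,f^{1/2}\,Y_A\,f^{-1/2}+V_A,\label{HA}\\
\hH_a&=-i\hbar\,f^{1/2}\Big(\xi_a^i\partial_i
+\sum_A\frac{n_A-2}{2n_A}\dv_A\vec\xi_a-\frac12C_{ab}^b\Big)f^{-1/2}\label{Ha}
\end{align}
are the Dirac operators of a nilpotent Hermitian BRST operator, and they
satisfy (\ref{qa}) exactly.

\smallskip
The condition on the traces holds whenever the supermomenta span a Lie
algebra, as they do in general relativity. No further condition is placed on
$c_{AB}^a(q)$ or $C_{Aa}^B(q)$.

\pf We have
\[
W(\cH_a)=-i\hbar f^{1/2}\Big(\xi_a^i\partial_i
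+\tfrac12\sum_A\dv_A\vec\xi_a\Big)f^{-1/2},\qquad
C_{a\beta}^\beta=C_{ab}^b-\sum_A\sigma_{Aa}.
\]
By (\ref{sigma}), the operator (\ref{Ha}) agrees with (\ref{dirac}).

The operator $\hat T_A=-\frac{\hbar^2}2f^{1/2}Y_Af^{-1/2}$ is real and
symmetric, with principal symbol $T_A$. It therefore differs from $W(T_A)$ by
$\hbar^2$ times a real function. The $Y_A$ involve disjoint sets of variables,
so $[\hat T_A,\hat T_B]=0$.

In dimension $n\ge2$ and any signature, the conformal Laplacian obeys
$Y_{e^{2\phi}g}=e^{-(n+2)\phi/2}\,Y_g\,e^{(n-2)\phi/2}$, where $g$ now denotes
the covariant metric \cite[App.~D]{wald}. Differentiating along the flow of a
conformal Killing field $\vec\xi$ gives
\begin{equation}\label{conf}
\Big[Y,\ \xi^i\partial_i+\frac{n-2}{2n}\dv\vec\xi\,\Big]
=\frac2n(\dv\vec\xi\,)\,Y .
\end{equation}
The bracketed operator in (\ref{Ha}) is a constant plus one operator of this
form for each block. Those of the blocks $B\ne A$ commute with $Y_A$. Hence
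(\ref{conf}) and (\ref{sigma}) give
$[\hat T_A,\hH_a]=i\hbar\,\sigma_{Aa}\hat T_A$. This establishes (\ref{kin}),
and Proposition 2.2 applies. \fin

\subsubsection{Relation with the closed two-constraint model}

For $N=2$ the first relation in (\ref{qa}) can be checked directly. Write
$c^a=c^a_{12}$. The Jacobi identity for $\cH_1,\cH_2,\cH_a$ gives
\[
\vec\xi_a(c^b)+c^dC_{da}^b=(\sigma_{1a}+\sigma_{2a})\,c^b ,
\]
whose trace is $\vec\xi_a(c^a)=-c^aC_{a\beta}^\beta$. Therefore
\[
[\hH_1,\hH_2]=i\hbar\,W(c^a\cH_a)
=i\hbar\Big(c^aW(\cH_a)-\tfrac{i\hbar}2\vec\xi_a(c^a)\Big)
=i\hbar\,c^a\hH_a .
\]
This computation and the proof of (\ref{kin}) need only the independence of
the $\vec\xi_a$.

If all the structure coefficients are constant, the trace
$C_{\alpha\beta}^\beta$ vanishes on brackets. The operators
(\ref{HA})--(\ref{Ha}) then represent a Lie algebra, and the first two terms
of (\ref{normal}) form a nilpotent operator. Thus the conclusion of Theorem
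2.3 holds for every closed model of \cite[Ch.~6]{sf}, whether or not (R) is
satisfied. The rescaled models follow from Section \ref{inv}.

\section{Examples}

\subsubsection{An open algebra on any graph}

Take a finite simple oriented graph with $N$ vertices and no isolated vertex.
Give each vertex $A$ a canonical pair $(t_A,\pi_A)$. For each edge $e=(A,B)$,
add a point $(x_A,y_A)$ of the upper half plane to block $A$, and another
point $(x_B,y_B)$ to block $B$. We omit the label $e$ on these coordinates.
With $\ell=(x_A-x_B)^2+2y_A^2+2y_B^2$ and a constant $k_e\ne0$, define
\begin{gather*}
h_{Ae}=y_A^2\Big(\frac{p_{x_A}^2+p_{y_A}^2}2+\frac{k_e}\ell\Big),\qquad
h_{Be}=y_B^2\Big(\frac{p_{x_B}^2+p_{y_B}^2}2-\frac{k_e}\ell\Big),\\
P_e=p_{x_A}+p_{x_B},\qquad
D_e=x_Ap_{x_A}+y_Ap_{y_A}+x_Bp_{x_B}+y_Bp_{y_B}.
\end{gather*}
The supermomenta are the $P_e$ and $D_e$. The super-Hamiltonians are
\[
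\cH_A=-\tfrac12\pi_A^2+\upsilon_A(t_A)+\gamma_A(t_A)\sum_{e\ni A}h_{Ae},
\]
with arbitrary $\upsilon_A$ and arbitrary $\gamma_A>0$. The supermetrics are
Lorentzian warped products over hyperbolic planes. Condition (R) holds because
the supermomenta are independent and $\pi_A$ occurs only in $T_A$.

The $h_{Ae}$ are invariant under simultaneous translations and dilations. The
only nonzero brackets are $\{D_e,P_e\}=P_e$ and, for each edge,
\[
\{\cH_A,\cH_B\}=-\frac{4k_e\gamma_A\gamma_B\,y_A^2y_B^2}{\ell^2}
\Big(D_e-\frac{x_A+x_B}2P_e\Big).
\]
Theorem 2.3 applies, with $\hat P_e=W(P_e)$ and $\hat D_e=W(D_e)+i\hbar/2$.
Here $\vec\xi_a(c_{AB}^a)\neq0$, so the order of the structure functions and
the supermomenta matters. The algebra would not close with the Hermitian choice
$\hat D_e=W(D_e)$.

\subsubsection{Blocks of dimension one}

The hypothesis $n_A\ge2$ cannot be dropped. Take
\[
\cH_1=\tfrac12p_y^2,\qquad\cH_2=p_up_v+\tfrac12p_x^2,
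\]
and the single supermomentum $\cH_3=y^3p_y+p_u$. The only nonzero bracket is
$\{\cH_1,\cH_3\}=-6y^2\cH_1$. The other hypotheses of Theorem 2.3 hold, and
$K=K_0+K_1$.

From $[\partial_y^2,\,y^3\partial_y-\frac32y^2]=6y^2\partial_y^2-3$ and
(\ref{read}) we get $\zeta_{13}=-\frac32$. Also $\zeta_{12}=0$. The
coefficient of $p_v$ in the second condition (\ref{crit}) requires
$\partial_uU_1=0$. The first condition at $y=0$ requires
$\partial_uU_1=\frac32$. So no nilpotent Hermitian ordering exists.

\chapter{An anomalous system with two super-Hamiltonians}

{\it In the last example one constraint is a perfect square. We now show that
the anomaly also occurs on a smooth constraint surface, defined by two
Lorentzian mass shells with constant potentials.}

\section{Definition of the model}

Use coordinates $(u,v,y,z)$ near $q_0=(0,0,1,0)$. Let $\rho(v,y)$ be the
solution of $\rho=y+v\rho^3$ with $\rho(0,y)=y$. Subscripts $u,v,y,z,\tau$ on
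functions denote derivatives. We have
\begin{equation}\label{rho}
\rho_y=\frac1{1-3v\rho^2},\qquad\rho_v=\rho^3\rho_y,\qquad
\rho=y+vy^3+3v^2y^5+12v^3y^7+\dots
\end{equation}
There are no supermomenta, and
\begin{equation}\label{ex}
\cH_1=p_up_v+\rho\,p_yp_z+1,\qquad
\cH_2=p_y^2+p_up_z+\rho^{-2}p_z^2 .
\end{equation}
Since $(\rho^{-2})_v=-2\rho_y$,
\begin{equation}
\{\cH_1,\cH_2\}=2\rho_yp_zp_y^2+2\rho_yp_up_z^2+2\rho^{-2}\rho_yp_z^3
=2\rho_y\,p_z\,\cH_2 .
\end{equation}
Condition (R) holds because $T_1$ is irreducible and $T_2$ is not a multiple
of it.

The differentials of the constraints are independent on the whole constraint
surface. Indeed, contracting a relation
$\lambda_1\partial_pT_1+\lambda_2\partial_pT_2=0$ with $p$ gives $\lambda_1=0$
there. Moreover, $\partial_pT_2=0$ would imply $T_1=0$, which contradicts
$\cH_1=0$.

An equivalent pair of constraints is
\[
\cH_1+\lambda\cH_2=p_u(p_v+\lambda p_z)
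+\big(\lambda p_y^2+\rho\,p_yp_z+\lambda\rho^{-2}p_z^2\big)+1,
\qquad\lambda=1,2 .
\]
Near $q_0$ the second parenthesis is positive definite. Each of these two
constraints therefore describes a massive particle in a Lorentzian metric.

\section{Proof of $\hO^2\neq0$}

\stmt{Theorem 3.1} The system (\ref{ex}) has no nilpotent Hermitian ordering
on any neighbourhood of $q_0$. By Section \ref{inv}, neither has the
equivalent pair of mass shells.

\pf {\it Step 1: the anomaly.} With two ghosts, $K=K_0+K_1$. For $\cU=0$,
equations (\ref{normal}) and (\ref{dirac}) give $\hat C_{12}^1=0$,
$\hat C_{12}^2=2\rho_y\hat p_z$, $\hH_1=1-\hbar^2L_1$ and
$\hH_2=-\hbar^2L_2$, where
\[
L_1=\partial_u\partial_v+(\rho\,\partial_y-\tfrac12\rho_y)\partial_z,\qquad
L_2=\partial_y^2+\partial_u\partial_z+\rho^{-2}\partial_z^2 .
\]
Using
$[\rho\,\partial_y-\frac12\rho_y,\partial_y^2]
=-2\rho_y\partial_y^2+\frac12\rho_{yyy}$, we find
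\[
[L_1,L_2]+2\rho_y\partial_zL_2=\tfrac12\rho_{yyy}\,\partial_z .
\]
By (\ref{read}), $\zeta_{12}=\frac12\rho_{yyy}\,p_z$.

Suppose that (\ref{crit}) has a solution on a small box around $q_0$, and
write $U_1=G$, $U_2=U$. The coefficients of $p_v,p_u,p_y,p_z$ in (\ref{z2})
give
\begin{gather*}
U_u=0,\qquad G_z=U_v,\qquad2G_y=\rho\,U_z,\\
G_u+2\rho^{-2}G_z-\rho\,U_y-2\rho_yU+\tfrac12\rho_{yyy}=0 .
\end{gather*}
Differentiating these equations in $u$ shows that $G_u=a(v)$. Eliminating $G$,
we obtain
\begin{gather}
2U_{vy}=\rho\,U_{zz},\label{e1}\\
a(v)+2\rho^{-2}U_v-\rho\,U_y-2\rho_yU+\tfrac12\rho_{yyy}=0.\label{e2}
\end{gather}

{\it Step 2: $U$ does not depend on $z$.} Write $U_z=\rho^2\phi$. The $z$
derivative of (\ref{e2}) becomes $2\phi_v=\rho^3\phi_y$. The function
$\tau=v\rho^6-\frac12\rho^4$ has $\tau_y=-2\rho^3$ and $\tau_v=-\rho^6$. Hence
$\phi=\phi(\tau,z)$ near $q_0$.

Since $\rho_{yy}=6v\rho\rho_y^3$, we have
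$(\rho^2)_{vy}=4\rho^3\rho_y^2(1+\rho_y)$. The $z$ derivative of (\ref{e1})
therefore reads
\begin{equation}\label{pole}
\phi_{zz}=4\rho^8\phi_{\tau\tau}-24\rho^4\rho_y\,\phi_\tau
+8\rho_y^2(1+\rho_y)\,\phi .
\end{equation}
We may use $(\tau,\rho)$ as coordinates in place of $(v,y)$, and then
$\rho_y=-2\rho^4/(\rho^4+6\tau)$. Fix $z$, and fix $\tau$ near $-\frac12$.
Equation (\ref{pole}) is an identity between rational functions of $\rho$ on
an interval, so it holds identically. Only its last term can have a triple
pole at $\rho^4=-6\tau$. Hence $\phi=0$.

{\it Step 3: the contradiction.} Now (\ref{e1}) gives $U=F(y)+B(v)$, and we
may take $B(0)=0$. Equation (\ref{e2}) becomes
\begin{equation}\label{e3}
a(v)+2\rho^{-2}B'-2\rho_yB+\mathcal D\rho=0,\qquad
\mathcal D=\tfrac12\partial_y^3-2F\partial_y-F' .
\end{equation}
Let $a_k$ and $B_k$ be the Taylor coefficients of $a$ and $B$ at $v=0$. We
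insert (\ref{rho}) and compare powers of $v$.

At order $v^0$, $(y^2F)'=a_0y+2B_1/y$. Thus
$y^2F=\frac12a_0y^2+2B_1\ln y+c$ for a constant $c$. At order $v^1$,
\[
4B_2\,y^{-2}-3a_0\,y^2-8B_1\ln y=\text{constant}.
\]
So $a_0=B_1=B_2=0$ and $F=c/y^2$. It follows that
\[
\mathcal Dy^k=\tfrac12(k-1)\big[k(k-2)-4c\big]\,y^{k-3}.
\]
At order $v^2$, equation (\ref{e3}) is
\[
a_2+6B_3\,y^{-2}+6(15-4c)\,y^2=0,
\]
so $B_3=0$ and $4c=15$. At order $v^3$ it is
\[
a_3+8B_4\,y^{-2}+36(35-4c)\,y^4=0,
\]
so $4c=35$. This is a contradiction. \fin

The third derivative in $\zeta_{12}$ is the classical cocycle that measures
the failure of $\partial_y^2$ to be covariant under reparametrizations of $y$.
The model was suggested by the appearance of that cocycle in Wilczynski's
equations for surfaces. Equations of this kind were related to commuting
Schr\"odinger operators in \cite{fer}.

\chapter*{Conclusions}

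For finite dimensional systems of super-Hamiltonians and supermomenta, the
ordering problem is exactly that of the system without potentials. The
structure functions $c_{AB}^a$, which play the role of the metric in the
bracket of two gravitational super-Hamiltonians, cause no anomaly. The whole
obstruction is the kinetic term of order $\hbar^3$ in (\ref{square}).

This term can be removed for ultralocal models of Dirac type, under the
hypotheses of Theorem 2.3. The ordering consists of one conformal Laplacian
for each block, and it holds for any number of super-Hamiltonians. For general
first class systems the term cannot always be removed, already when $N=2$.

These are statements about differential operators and formal Hermiticity, and
the negative results concern orderings of the form (\ref{ord}). We have not
constructed a positive physical inner product, nor decided whether Theorem 2.3
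holds with nonconstant traces $C_{ab}^b$. The grading (\ref{deg}) also makes
sense in general relativity. Using it there would require a regularization
compatible with (\ref{moyal}), which we have not provided.

\end{document}
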